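# The classification of weakly action representable varieties of algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all weakly action representable varieties of non-associative algebras over an algebraically closed field of characteristic different from 2. The proof rests on a structure theorem for any finite family of multilinear operations: if weak actors exist, they can be taken of the form $\operatorname{End}(X)\otimes C$ for one fixed algebra $C$. We also deduce that, outside characteristic 2, Lie algebras form the only non-abelian action representable variety of this kind. Finally, we classify the weakly action representable varieties of groups generated by finite groups.

## 1. Introduction

A *weak representation* of the actions on an object $X$ of a semi-abelian category is a natural monomorphism
$$\operatorname{SplExt}(-,X)\rightarrowtail\operatorname{Hom}(-,T).$$
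We call $T$ a *weak actor*, and the morphism $B\to T$ assigned to an action its *acting morphism*. The category is *weakly action representable* (WAR) if every object has a weak representation. It is *action representable* if these can be chosen to be isomorphisms, as for groups and Lie algebras [BJK].

Janelidze [J] introduced weak representations, starting from the weak actor $\operatorname{End}(X)\times\operatorname{End}(X)^{\rm op}$ of an associative algebra. He proved that WAR categories are action accessible and asked when the converse holds, particularly for varieties [J, 6.3].

### Previous results

- Leibniz algebras [CMM], two-step nilpotent algebras [B1], associative and matching dialgebras [M2], and groups of class at most 2 [DMV] are WAR.
- Gray [Gr] used amalgams to show that groups of derived length at most $n$ are not WAR for $n\ge3$. García-Martínez and Mancini [GM] extended this to $n=2$, to groups of class at most $c$ for $c\geq3$, and to the corresponding varieties of Lie algebras. Commutative associative algebras are not WAR [B2].
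- Sufficient conditions, in terms of a partial algebra of operators and amalgams of its subalgebras, appear in [B1, B2]. See the survey [M1].
- For one multiplication over an infinite field of characteristic not 2, the only non-abelian action representable variety is that of Lie algebras. The proof in [GTVV] uses computer algebra, and §6.6 there asks about several multiplications. Mancini [M2] settled the operadic cases where the multiplications are all commutative, are all anticommutative, or consist of one of each.

### New results

A *mutation* replaces a product $xy$ by $\alpha xy+\beta yx$, where $\alpha^2\ne\beta^2$. It is invertible, so it does not change a variety as a category. For scalars $\lambda,\mu$, let $\mathsf N_{\lambda,\mu}$ be the variety defined by
$$x(yz)=0,\qquad (xy)z=\lambda(zx)y+\mu(zy)x .$$
All products of four elements vanish in $\mathsf N_{\lambda,\mu}$.

**Theorem A.** *Let $K$ be algebraically closed of characteristic not 2. A variety of non-associative $K$-algebras is WAR if and only if, up to mutation, it is one of the following:*

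1. *all associative algebras;*
2. *all Lie algebras;*
3. *all right Leibniz algebras, defined by $(xy)z=(xz)y+x(yz)$;*
4. *all symmetric (both left and right) Leibniz algebras;*
5. *a subvariety of some $\mathsf N_{\lambda,\mu}$.*

*Over any infinite field, a variety is WAR if and only if its identities define a WAR variety over the algebraic closure.*

For example, alternative, Novikov, anti-associative and Jacobi–Jordan algebras are not WAR. Neither are Poisson algebras, viewed with the single product $x\cdot y+\{x,y\}$. A proper variety of Lie algebras is WAR exactly when it is two-step nilpotent.

By a *linear variety* we mean a non-trivial variety of $K$-vector spaces with finitely many multilinear operations, each of arity at least 2, in which the multihomogeneous components of identities are identities. The last condition is automatic if $K$ is infinite or the defining identities are multilinear. The variety is *binary* if all its operations are polynomials in its bilinear operations. *Coordinate algebras* are defined in §2.

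**Theorem B.** *For a linear variety $\mathcal V$ over any field, the following are equivalent:*

1. *$\mathcal V$ is WAR;*
2. *the actions on the abelian algebra of countably infinite dimension have a weak representation;*
3. *$\mathcal V$ is binary and has a coordinate algebra $C$.*

*In this case $\operatorname{End}_K(X)\otimes C$ is a weak actor of every $X\in\mathcal V$.*

**Theorem C.** *Over any field of characteristic not 2, a linear variety is action representable if and only if it is term equivalent to the variety of vector spaces or of Lie algebras.*

This answers the question of [GTVV] outside characteristic 2, also for operations of higher arity, without computer calculations.

**Theorem D.** *In a WAR variety of groups other than the variety of all groups, every finite group is nilpotent of class at most 2. A variety generated by finite groups is WAR if and only if it consists of all groups or has class at most 2.*

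Theorem D does not decide the non-nilpotent varieties all of whose finite members have class at most 2.

The main difficulty is that a weak actor need not act on $X$, and acting morphisms prescribe its multiplication only on separate subalgebras. We show that this local information forces Steinberg relations among the images of matrix units. We then extract a coordinate algebra, following the familiar pattern for Steinberg groups and root-graded Lie algebras.

## 2. Coordinate algebras: proof of Theorem B

Let $P_n$ be the multilinear part of the free $\mathcal V$-algebra on $n$ generators. For $e\in P_2$, put $\bar e(x,y)=e(y,x)$. Let $W=P_2^*$, with involution $(\sigma w)(e)=w(\bar e)$. Fix dual bases $(e_s)$ and $(w_s)$. We view elements of $W\otimes W$ as bilinear forms on $P_2$, and write $\tau=1\otimes\sigma$.

Each $\varphi\in P_3^*$ gives three such forms:
$$q_1(e,f)=\varphi\big(e(x,f(y,z))\big),\quad q_2(e,f)=\varphi\big(e(y,f(z,x))\big),\quad q_3(e,f)=\varphi\big(e(z,f(x,y))\big).$$
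Let $D$ be the space of these triples. Permuting variables shows that $D$ is closed under cyclic shifts and under
$$(q_1,q_2,q_3)\mapsto(\tau q_3,\tau q_2,\tau q_1).\tag{1}$$
If $\mathcal V$ is binary, then $D\cong P_3^*$, and we take the elements of $P_2$ as the operations of $\mathcal V$.

A linear map $\Phi:C\otimes C\to C\otimes W$ amounts to a family of bilinear products $*_e$ on $C$, linear in $e\in P_2$, through
$$\Phi(c\otimes d)=\sum_s(c*_{e_s}d)\otimes w_s.$$
For an associative algebra $A$, not necessarily unital, define operations on $A\otimes C$ by
$$e(a\otimes c,b\otimes d)=ab\otimes(c*_ed)+ba\otimes(d*_{\bar e}c).$$

**Definition.** A *coordinate algebra* for a binary variety $\mathcal V$ is such a pair $(C,\Phi)$, with $W$ a subspace of $C$, satisfying:

- **(C1)** $A\otimes C\in\mathcal V$ for every associative algebra $A$;
- **(C2)** $(\sigma\otimes1)q_3=\Phi q_1+\tau\Phi\tau q_2$ for every $(q_1,q_2,q_3)\in D$.

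Condition (C2) says that, for every $g\in P_2$, the following holds in $P_3\otimes C$:
$$\sum_s e_s(g(x,y),z)\otimes w_s=\sum_{r,s}\Big(e_r(x,e_s(y,z))\otimes(w_r*_gw_s)+e_r(y,e_s(x,z))\otimes(w_r*_{\bar g}w_s)\Big).\tag{2}$$

For an action of $B$ on $X$ and $b\in B$, put
$$\rho(b)=\sum_s e_s(b,-)\otimes w_s\in\operatorname{End}(X)\otimes W.$$

**Proof of 3 ⇒ 1.** By (C1), $\operatorname{End}(X)\otimes C\in\mathcal V$. By (2), $\rho:B\to\operatorname{End}(X)\otimes C$ is a homomorphism. It is natural in $B$, and it determines the split extension because $\mathcal V$ is binary. ∎

The implication 1 ⇒ 2 is trivial.

**Proof of 2 ⇒ 3.** Let $X$ have basis $(v_i)_{i\in\mathbb N}$ and zero operations. Let $T$ be a weak actor of $X$, and write $E_{ij}$ for the matrix units. An action on a finite-dimensional abelian algebra is regarded as an action on $X$ by adding a trivial direct summand.

*Step 1: $P_n$ is spanned by combs.* A *comb* in $x_1,\dots,x_{n-1},z$ is an element
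$$f_1(x_{\pi1},f_2(x_{\pi2},\dots,f_{n-1}(x_{\pi(n-1)},z)\dots)),\qquad f_i\in P_2,\ \pi\in S_{n-1}.$$
Suppose that $n$ is least such that combs do not span $P_n$. Then $n\ge3$. Choose a non-zero $\varphi\in P_n^*$ vanishing on combs.

In the free algebra on $x_1,\dots,x_{n-1},z$, take the sum of $\ker\varphi$ and all multihomogeneous components involving $z$ other than $Kz$ and $P_n$. This is an ideal. Indeed, let $u$ be multilinear in $z$ and a non-empty proper subset of the $x_i$. By minimality of $n$, applied twice, every multilinear expression in $u$ and the remaining variables is a combination of combs.

The quotient gives a non-trivial action of the free algebra on the $x_i$ on the abelian algebra $Kz\oplus P_n/\ker\varphi$. Since $n\ge3$, its restriction to each subalgebra $\langle x_i\rangle$ is trivial. A trivial action is pulled back from the zero algebra, so its acting morphism is zero. Our acting morphism therefore kills every $x_i$ and is itself zero. This contradicts injectivity of the weak representation.

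Hence $\mathcal V$ is binary. The case $n=3$ gives the known $\lambda/\mu$-rules (see [M2]), which we use as follows. Say that two elements *annihilate each other* if all their bilinear products vanish. If $z$ annihilates $x$ and $y$, then it annihilates every $g(x,y)$. Consequently:

> $(\dagger)$ If two subsets $S,S'$ of an algebra in $\mathcal V$ annihilate each other, then every monomial in $S\cup S'$ involving both subsets vanishes.

*Step 2: square-zero operators.* Call a subspace $\mathfrak a\subseteq\operatorname{End}(X)\otimes W$ *square-zero* if $a(e)a'(f)=0$ for all $a,a'\in\mathfrak a$ and $e,f\in P_2$. Give $\mathfrak a\oplus X$ the operations
$$e(a+v,a'+v')=a(e)v'+a'(\bar e)v.$$
Triple products vanish. The identities of degree 2 hold as well, since an identity $e(x,x)=0$ implies $e+\bar e=0$. So this is a split extension in $\mathcal V$.

If $Ka$ is square-zero, let $\iota(a)\in T$ be the image of $a$ under the acting morphism of $Ka$. Then $\iota(a)\ne0$ when $a\ne0$. Naturality gives two further facts.

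- On a square-zero subspace, $\iota$ is linear and its values annihilate each other.
- Suppose that $B$ acts on $X$, that $b\in B$ annihilates itself, and that $K\rho(b)$ is square-zero. Then the acting morphism sends $b$ to $\iota(\rho(b))$.

*Step 3: Steinberg relations.* For $i\ne k$ and $w\in W$, put $t_{ik}(w)=\iota(E_{ik}\otimes w)$. Let $M$ be the free algebra on the vector space $W$ with products $*_e$ linear in $e$.

Consider a monomial $c\in M$ with successive leaves $u_1,\dots,u_n\in W$. Choose distinct indices $i=i_0,i_1,\dots,i_n=k$. Define $t_{ik}(c)$ by replacing each $u_s$ by $t_{i_{s-1}i_s}(u_s)$ and each $*_e$ by the operation $e$ of $T$.

We claim that this is independent of the intermediate indices. It suffices to replace one index $j=i_s$ by an unused index $j'$. Write $h=i_{s-1}$ and $l=i_{s+1}$. In positions $s$ and $s+1$, substitute
$$\iota\big((E_{hj}+E_{hj'})\otimes u_s\big),\qquad \iota\big((E_{jl}-E_{j'l})\otimes u_{s+1}\big).$$
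The two matrices have product zero in both orders. By Step 2, the first $s$ arguments now annihilate the remaining ones, so the monomial vanishes by $(\dagger)$. Expand it into four terms. The two terms involving both $j$ and $j'$ also vanish by $(\dagger)$. The other two give the claim.

We obtain linear maps $t_{ik}:M\to T$ satisfying
$$\begin{aligned}e(t_{ij}(c),t_{jk}(d))&=t_{ik}(c*_ed)&&(i,j,k\text{ distinct}),\\ e(t_{ij}(c),t_{kl}(d))&=0&&(j\ne k,\ l\ne i).\end{aligned}\tag{3}$$
Both follow by choosing disjoint, unused intermediate indices; the second also uses $(\dagger)$.

By (3), $I=\bigcap_{i\ne k}\ker t_{ik}$ is an ideal of $M$. By Step 2, $I\cap W=0$. Put $C=M/I$.

*Step 4: verification of (C1).* Let $N$ be the algebra of strictly upper triangular matrices indexed by $0,\dots,n$. For distinct $i_0,\dots,i_n$, relations (3) give a homomorphism
$$N\otimes M\to T,\qquad E_{ab}\otimes c\mapsto t_{i_ai_b}(c).$$

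It suffices to prove (C1) when $A$ is free on generators $a_\alpha$, for a homogeneous identity of degree $n$, and for arguments of the form $\sum_\alpha a_\alpha\otimes c_\alpha$. The value of the identity in $A\otimes M$ is a sum $\sum_\omega\omega\otimes c_\omega$ over words of length $n$.

Given $\omega=a_{\alpha_1}\cdots a_{\alpha_n}$, the substitution
$$a_\alpha\mapsto\sum_{s:\ \alpha_s=\alpha}E_{s-1,s}\tag{4}$$
sends $\omega$ to $E_{0n}$ and every other word of length $n$ to zero. Since $T\in\mathcal V$, we get $t_{i_0i_n}(c_\omega)=0$. Thus $c_\omega\in I$.

*Step 5: verification of (C2).* Fix $0\ne\varphi\in P_3^*$ and $g\in P_2$. Define elements of $W$ by
$$u_s(e)=\varphi(e(x,e_s(y,z))),\quad u'_s(e)=\varphi(e(y,e_s(x,z))),\quad u(e)=\varphi(e(g(x,y),z)).$$
Factor the free algebra on $x,y,z$ by $\ker\varphi$ and by all components with a repeated variable. In the quotient, $\langle x,y\rangle$ acts on the abelian ideal generated by $z$.

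This ideal has a basis consisting of $z$, the $e_s(y,z)$, the $e_s(x,z)$, and the element of degree 3 on which $\varphi$ is 1. Identify these with distinct basis vectors $v_k,v_{a_s},v_{b_s},v_i$, where $i\neq k$ are arbitrary. Then
$$\rho(x)=\sum_s(E_{b_sk}\otimes w_s+E_{ia_s}\otimes u_s),\qquad \rho(y)=\sum_s(E_{a_sk}\otimes w_s+E_{ib_s}\otimes u'_s),$$
and $\rho(g(x,y))=E_{ik}\otimes u$.

In each of these three expressions, the summands span a square-zero subspace. So Step 2 computes the images of $x$, $y$ and $g(x,y)$ in $T$. The acting morphism preserves $g$, and (3) gives
$$t_{ik}(u)=t_{ik}\Big(\sum_s u_s*_gw_s+\sum_s u'_s*_{\bar g}w_s\Big).$$
The two arguments are therefore equal in $C$. This is (2) evaluated at $\varphi$. ∎

**Extension of scalars.** Let $K$ be infinite. The identities of $\mathcal V$ define a variety over $\bar K$ whose free algebras are the scalar extensions of those of $\mathcal V$. A coordinate algebra $C$ over $K$ gives the coordinate algebra $C\otimes\bar K$. Conversely, a coordinate algebra over $\bar K$ is one over $K$, because $A\otimes_KC=(A\otimes_K\bar K)\otimes_{\bar K}C$. This proves the last sentence of Theorem A.

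## 3. Properties of coordinate algebras

In §§3–5, $\operatorname{char}K\ne2$. Fix a coordinate algebra $C$, and define subspaces of $W\otimes W$ by
$$\mathcal R=\{q_1:(q_1,0,q_3)\in D\},\qquad \mathcal L=\{(\sigma\otimes1)q_3:(q_1,0,q_3)\in D\}.$$
Let $\mathcal Q$ be the common image of the three projections $D\to W\otimes W$.

**Lemma 1.**

**(a)** *We have $\mathcal L=(\sigma\otimes\sigma)\mathcal R$, and $\Phi$ maps $\mathcal R$ bijectively onto $\mathcal L$. If $r\in\mathcal R$ and $l=\Phi r$, then*
$$\Phi(\sigma\otimes\sigma)l=(\sigma\otimes\sigma)r,\qquad \Phi(\sigma\otimes1)l+\tau\Phi\tau r=0.\tag{5}$$
*Moreover, $\dim P_3=\dim\mathcal R+\dim\mathcal Q$.*

**(b)** *For $a,b,c\in C$ and $\xi\in C^*$, the forms*
$$r(e,f)=\xi(a*_e(b*_fc)),\qquad l(e,f)=\xi((a*_fb)*_ec)$$
*satisfy $r\in\mathcal R$ and $\Phi r=l$.*

**(c)** *For $c\in C$ and $\xi\in C^*$, define endomorphisms of $W$ by*
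$$Nu=(\xi\otimes1)\Phi(u\otimes c),\qquad N'u=(\xi\otimes1)\Phi(c\otimes u).$$
*Then $(N\otimes1)\mathcal L\subseteq\mathcal L$ and $(N'\otimes1)\mathcal L\subseteq\mathcal R$.*

**(d)** *If $\Phi(a\otimes a)=a\otimes v\neq0$, then $\Phi(v\otimes v)=v\otimes v$ and $\sigma v\ne v$. Every associative algebra then belongs to $\mathcal V$ under the operations*
$$e(b,b')=v(e)bb'+v(\bar e)b'b.$$
*In particular, $\Phi(v\otimes v)=\kappa\,v\otimes v\ne0$ forces $\kappa=1$.*

*Proof.* (a) For $(r,0,(\sigma\otimes1)l)\in D$, condition (C2) says $\Phi r=l$. Symmetry (1) replaces $(r,l)$ by $((\sigma\otimes\sigma)l,(\sigma\otimes\sigma)r)$. This gives the first assertions and the first equation in (5). The second is (C2) for the cyclic shift $((\sigma\otimes1)l,r,0)$. The second projection $D\to\mathcal Q$ has kernel isomorphic to $\mathcal R$, which gives the dimension formula.

(b) By (C1), we can evaluate $P_3$ at $E_{12}\otimes a$, $E_{23}\otimes b$, $E_{34}\otimes c$. Applying $\xi$ to the coefficient of $E_{14}$ gives the triple $(r,0,(\sigma\otimes1)l)\in D$.

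(c) Write $l=\Phi(\sum a_i\otimes b_i)$. Then $(N\otimes1)l$ and $(N'\otimes1)l$ are the forms $\sum\xi((a_i*_fb_i)*_ec)$ and $\sum\xi(c*_e(a_i*_fb_i))$. Apply (b).

(d) Applying (b) to $(a,a,a)$ with $\xi(a)=1$ gives $r=l=v\otimes v$. If $\sigma v=v$, then (5) gives $2v\otimes v=0$, which is false. Finally, $A\otimes v$ is a subalgebra of $A\otimes C$ with the stated operations. ∎

## 4. The pentagon equation: proof of Theorem C

**Proposition 2.** *If $W\ne0$ and $\mathcal R=W\otimes W$, then $\dim W=1$.*

*Proof.* Here $\Phi$ restricts to an automorphism of $W\otimes W$. Define $Z(c\otimes a)=\Phi(a\otimes c)$. With subscripts indicating tensor factors, Lemma 1(b) reads $\Phi_{23}Z_{12}Z_{13}=Z_{12}\Phi_{23}$. Equivalently,
$$Z_{23}Z_{13}Z_{12}=Z_{12}Z_{23}.$$
This is a form of the pentagon equation. We use the associated Hopf algebra, following Baaj–Skandalis [BS], Davydov [Da] and Militaru [Mi], and recall the argument.

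Write $Z=\sum a_i\otimes b_i$ with both families linearly independent. Let $H$ and $H^\vee$ be their spans. The equations
$$Z_{13}Z_{12}=Z_{23}^{-1}Z_{12}Z_{23},\qquad Z_{23}Z_{13}=Z_{12}Z_{23}Z_{12}^{-1}\tag{6}$$
show that $H$ and $H^\vee$ are closed under multiplication. By Cayley–Hamilton, $H\otimes H^\vee$ contains $1$ and $Z^{-1}$. In particular, both algebras contain the identity.

Regard $(a_i)$ and $(b_i)$ as dual bases. The second equation in (6) says that the algebra map $\Delta(a)=Z(1\otimes a)Z^{-1}$ is dual to the opposite multiplication of $H^\vee$. Its counit $\epsilon$ is determined by $\sum\epsilon(a_i)b_i=1$. Applying $\epsilon$ to the first factor of the first equation shows that $\epsilon$ is multiplicative. So $H$ is a bialgebra.

The tensor $Z^{-1}$ gives an antipode for $H^{\rm cop}$. Since $H$ is finite-dimensional, it is a Hopf algebra. The coaction $\delta(w)=\sum a_i\otimes b_iw$ satisfies $\delta(aw)=\Delta(a)\delta(w)$, so $W$ is a Hopf module. Hopf modules are free [LS]. Thus $W\cong H^m$ for some $m\ge1$, and the commutant of $H$ in $\operatorname{End}(W)$ is $H'\cong M_m(H^{\rm op})$.

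Now put $\Psi=(\sigma\otimes1)\Phi$. Equations (5) give
$$\tau\Psi\tau=\Psi^{-1},\qquad\Psi^3=-1.$$
For $Y\in H'$, write $\bar Y=\sigma Y\sigma$. Since $Y\otimes1$ commutes with $Z$, we have $\Psi(1\otimes Y)\Psi^{-1}=\bar Y\otimes1$. Conjugating this equation by $\tau$ and using $\Psi^3=-1$, we see that conjugation by $\Psi$ acts as
$$1\otimes Y\ \mapsto\ \bar Y\otimes1\ \mapsto\ 1\otimes\bar Y\ \mapsto\ 1\otimes Y.$$
Therefore
$$\Psi^{-1}(\bar Y_1\otimes Y_2)\Psi=1\otimes Y_1\bar Y_2\qquad(Y_1,Y_2\in H').$$

So the algebra $H'\otimes H'$ embeds in $\operatorname{End}(W)$. Their dimensions are $m^4(\dim H)^2$ and $m^2(\dim H)^2$. Hence $m=1$ and the embedding is an isomorphism. The matrix algebra $\operatorname{End}(W)$ then has the character $\epsilon\otimes\epsilon$, so $\dim W=1$. ∎

**Proof of Theorem C.** Vector spaces and Lie algebras are action representable [BJK]. Conversely, let $\mathcal V$ be action representable. By Theorem B, it is binary and has a coordinate algebra. If $W=0$, all its operations vanish.

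Otherwise, take $u,v\in W$, and let $T$ represent the actions on the algebra $X$ of §2. The elements $\iota(E_{12}\otimes u)$ and $\iota(E_{23}\otimes v)$ define a morphism from the free algebra on $x,y$ to $T$. The corresponding action has $\rho(x)=E_{12}\otimes u$ and $\rho(y)=E_{23}\otimes v$. Evaluate $P_3$ at $(x,y,v_3)$ and take the coefficient of $v_1$. This functional has $q_1=u\otimes v$ and $q_2=0$.

Thus $\mathcal R=W\otimes W$, and $W=Kw$ by Proposition 2. Lemma 1 gives $\Phi(w\otimes w)=w\otimes w$ and $\sigma w=-w$. So the single bilinear operation is anticommutative, and (C2) becomes $q_1+q_2+q_3=0$, the Jacobi identity. By Lemma 1(d) and the Poincaré–Birkhoff–Witt theorem, $\mathcal V$ contains every Lie algebra. ∎

## 5. Proof of Theorem A

### The listed varieties are WAR

The associative and Lie cases were recalled in §1. Put $A=\operatorname{End}(X)$, and let $L_b,R_b$ denote left and right multiplication on $X$.

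For right Leibniz algebras, $b\mapsto(-R_b,L_b+R_b)$ is a homomorphism into the right Leibniz algebra $A\times A$ with product
$$(a,m)(b,n)=([a,b],[m,b]).\tag{7}$$
For symmetric Leibniz algebras, the same map works with the product $([a,b],0)$.

Let $\mathcal V\subseteq\mathsf N_{\lambda,\mu}$. If $\dim P_2=2$, then $\mathcal V$ contains every two-step nilpotent algebra. Use $b\mapsto(L_b,R_b)$ and the two-step nilpotent product
$$(L,R)(L',R')=(\lambda R'R+\mu RR',\,0)$$
on $A\times A$. If $\dim P_2\le1$, then $xy=\pm yx$ and all triple products vanish, so the zero product works.

In each case the map is natural in $B$ and determines the action.

### There are no others

Let $\mathcal V$ be non-trivial and WAR. Choose a coordinate algebra $C$, and replace it by the subalgebra generated by $W$. Write $C^n$ for the span of all products of at least $n$ factors. We have $\dim W\le2$. When $\dim W=2$, the involution $\sigma$ has eigenvalues $1$ and $-1$.

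Let $W_0$ be the least subspace with $\mathcal Q\subseteq W_0\otimes W$. By (C2),
$$\sigma W_0\subseteq C^2.\tag{8}$$

**Case 1: $W_0=0$.** Then $P_3=0$, so $\mathcal V\subseteq\mathsf N_{0,0}$.

**Case 2: $W_0=Kw$ with $\sigma w\notin Kw$.** After a mutation, the product $e$ satisfies $w(e)=0$ and $w(\bar e)=1$. Thus $x(yz)=0$ is an identity.

By Lemma 1(b), $C*_eC^2=0=C^2*_{\bar e}C$. Hence all products of two elements of $C^2$ vanish. By Lemma 1(a,b), triple products with either bracketing are linear combinations of those with the other bracketing. It follows that $C^4=0$.

Choose $n$ with $\sigma w\in C^n\setminus C^{n+1}$. Choose $\xi\in C^*$ vanishing on $C^{n+1}$ with $\xi(\sigma w)=1$. Apply $\xi$ to (2), using $g=e$ and the dual bases $(e,\bar e)$ and $(\sigma w,w)$. Products involving $\sigma w$ disappear, leaving
$$(xy)z=\xi(w*_ew)\,(zy)x+\xi(w*_{\bar e}w)\,(zx)y.$$
So $\mathcal V$ lies in some $\mathsf N_{\lambda,\mu}$.

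**Case 3: $W_0=Kw\neq0$ with $\sigma w=\varepsilon w$, $\varepsilon=\pm1$.** Suppose that $w(f)=0$. Then $w(\bar f)=0$, and Lemma 1(b) gives $C^2*_fC=0=C^2*_{\bar f}C$. Since $w\in C^2$ by (8), evaluating the second factor of (C2) at $f$ gives $q_3(-,f)=0$.

Thus every triple in $D$ has the form $q_i=t_i\,w\otimes w$, and $\Phi(w\otimes w)=c\otimes w$ for some $c\in C$. Condition (C2) reads
$$\varepsilon t_3w=(t_1+t_2)c.$$
Some $t_3$ is non-zero, so $c$ is a non-zero multiple of $w$. Lemma 1(d) gives $c=w$ and $\varepsilon=-1$, and shows that $\mathcal V$ contains all Lie algebras. Also $t_1+t_2+t_3=0$.

If $\dim W=1$, then $\mathcal V$ is the variety of Lie algebras.

If $\dim W=2$, put $[x,y]=xy-yx$ and $x\circ y=xy+yx$. We have shown that the bracket satisfies the Jacobi identity, and that all triple products in these two operations that involve $\circ$ vanish. These identities define symmetric Leibniz algebras. Indeed, the two Leibniz identities imply $(x\circ y)z=z(x\circ y)=z\circ(xy)=0$, after which each is equivalent to the Jacobi identity.

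A free symmetric Leibniz algebra is spanned by Lie monomials and the elements $x_i\circ x_j$. It therefore embeds in the product of a free Lie algebra and a free two-step nilpotent algebra. Both lie in $\mathcal V$. So $\mathcal V$ is the variety of symmetric Leibniz algebras.

**Case 4: $\dim W_0=2$.** By (8), $C=C^2$. View tensors in $W\otimes W$ as $2\times2$ matrices, so that $N\otimes1$ acts by left multiplication. A space of singular $2\times2$ matrices lies in some $v\otimes W$ or some $W\otimes w$. Proposition 2 excludes $\dim\mathcal L=4$. The following five subcases therefore cover all possibilities. The letters $N,N'$ always refer to Lemma 1(c).

**(4a) $\mathcal L\subseteq v\otimes W$ for some $v\ne0$.** Since $C=C^2$, Lemma 1(b) gives
$$0\ne\Phi(C\otimes C)\subseteq(C\otimes v)\cap(C\otimes\sigma v).$$
Thus $\sigma v\in Kv$, and we can write $\Phi(a\otimes b)=ab\otimes v$. Triple products in $C$ do not all vanish, so $\mathcal R=\mathcal L=K\,v\otimes v$. By Lemma 1(b,d), the product $ab$ is associative, $vv=v$ and $\sigma v=-v$.

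By (C2), every triple in $D$ has the form $q_i=u_i\otimes v$, with $\sigma u_3=(u_1+u_2)v$. As $W_0=W$, this gives $W\subseteq Cv$. Hence $uv=u$ for $u\in W$, and $\sigma u_3=u_1+u_2$.

Modulo $Kv$, we obtain $u_3\equiv u_1+u_2$ and its cyclic shifts. Adding two of these gives $2u_i\equiv0$. This contradicts $W_0=W$.

**(4b) $\mathcal L=W\otimes w$ with $w\neq0$.** Here $\mathcal R=W\otimes\sigma w$. If $\sigma w\notin Kw$, every $N'$ is zero. Then $\Phi$ vanishes on $W\otimes W$, which is impossible.

So $\sigma w=\pm w$, and $\Phi(u\otimes w)=Gu\otimes w$ for some $G\in GL(W)$. The second equation in (5) gives $G\sigma G+G=0$, so $G=-\sigma$. Lemma 1(d) then gives $Gw=w$.

Apply Lemma 1(b) to $(u,w,w)$. It gives $r=\xi(Gu)\,w\otimes w$ and $l=\xi(G^2u)\,w\otimes w$. Hence $G^2=G$, so $G=1$ and $\sigma=-1$, a contradiction.

**(4c) $\mathcal L$, or its annihilator, is spanned by an invertible matrix.** The same holds for $\mathcal R$. Lemma 1(c) forces every $N$ to be scalar and every $N'$ to be a multiple of one fixed $G\in GL(W)$. Therefore
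$$\Phi(u\otimes u')\in(C\otimes u)\cap(C\otimes Gu')\qquad(u,u'\in W).$$
For fixed $u'$, this vanishes for all $u$ outside a line, and hence for all $u$. This is impossible.

**(4d) $\dim\mathcal L=2$ and $\mathcal L$ contains an invertible matrix $S$.** Write $\mathcal L=\mathfrak AS$, where $\mathfrak A=K+KJ$ and $J$ is non-scalar. The space $\mathfrak A$ is a commutative algebra, equal to the centraliser of $J$. Likewise $\mathcal R=\mathfrak A'S'$, where $\mathfrak A'=\sigma\mathfrak A\sigma$ and $S'$ is invertible. Put $G=S'S^{-1}$.

By Lemma 1(c), every $N$ lies in $\mathfrak A$ and every $N'$ lies in $\mathfrak A'G$. So on $W\otimes W$ we have
$$\Phi(J\otimes1)=(1\otimes J)\Phi,\qquad\Phi(1\otimes G^{-1}J'G)=(1\otimes J')\Phi\quad(J'\in\mathfrak A').\tag{9}$$
Thus $1\otimes J$ and $1\otimes J'$ commute on $\Phi(W\otimes W)$, which contains $S$. Hence $JJ'=J'J$ and $\mathfrak A'=\mathfrak A$.

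Now $\mathcal R$ is stable under $J\otimes1$. By (9), $\mathcal L$ is stable under $1\otimes J$, as well as under $J\otimes1$. We may take $J$ nilpotent or diagonalisable.

- If $J$ is nilpotent, then $\sigma$ preserves $\ker J$. Choose eigenvectors $v,v'$ of $\sigma$ with $Jv'=v$. Then $\mathcal L$ is spanned by $v\otimes v$ and a combination of $v\otimes v'$ and $v'\otimes v$.
- If $J$ has an eigenbasis $v,v'$, then $\sigma$ permutes its eigenlines. The space $\mathcal L$ is spanned either by $v\otimes v,\ v'\otimes v'$ or by $v\otimes v',\ v'\otimes v$.

In both situations $\mathcal L$ is stable under $\sigma\otimes\sigma$. So $\mathcal R=\mathcal L$, and we may take $G=1$ in (9).

If $J$ is nilpotent, (9) gives $\Phi(v\otimes v)=(1\otimes J^2)\Phi(v'\otimes v')=0$. This contradicts injectivity on $\mathcal R$.

So $J$ is diagonalisable, and (9) gives $\Phi(v\otimes v')=0$. Hence $\mathcal R=\mathcal L$ is spanned by $v\otimes v$ and $v'\otimes v'$. By (9), each of these is an eigenvector of $\Phi$. By Lemma 1(d), $\sigma$ fixes neither $v$ nor $v'$. Since $\sigma$ has eigenvalue 1, it interchanges their lines.

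After a mutation, the product $e$ satisfies $v(e)=1$ and $v(\bar e)=0$. By Lemma 1(d), $\mathcal V$ contains all associative algebras. By Lemma 1(a), $\dim P_3\le2+4=6$. So $P_3$ maps isomorphically onto its associative counterpart, and **$\mathcal V$ is the variety of associative algebras.**

**(4e) $\mathcal L=v\otimes W+W\otimes w$ with $v,w\neq0$.** Put $\bar v=\sigma v$, so that $\mathcal R=\bar v\otimes W+W\otimes\sigma w$. Lemma 1(c) gives $Nv\in Kv$ and $N'v\in K\bar v$. That is,
$$\Phi(v\otimes C)\subseteq C\otimes v,\qquad\Phi(C\otimes v)\subseteq C\otimes\bar v.\tag{10}$$

If $\sigma w\notin Kw$, the same lemma gives $N'W\subseteq K\bar v$. Then $\mathcal L\subseteq W\otimes\bar v$, contradicting $\dim\mathcal L=3$. So $\sigma w=\varepsilon w$ with $\varepsilon=\pm1$.

Suppose that $\bar v\in Kv$. Then $v\otimes W\subseteq\mathcal R$, and (10) gives $W\otimes v=\Phi(v\otimes W)\subseteq\mathcal L$. Hence $w\in Kv$. But then (10) gives $\mathcal L=\Phi\mathcal R\subseteq W\otimes v$, again a contradiction.

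Thus $v,\bar v$ is a basis, and we may take $w=v+\varepsilon\bar v$. By (10) and the description of $\mathcal L$, there are non-zero scalars $\kappa,\eta$ with
$$\Phi(v\otimes w)=\kappa\,v\otimes v,\qquad\Phi(\bar v\otimes v)=\eta\,v\otimes\bar v.$$
The first equation in (5) gives $\Phi(\bar v\otimes\bar v)=\varepsilon\kappa^{-1}\bar v\otimes w$. By Lemma 1(d), $\Phi(w\otimes w)=w\otimes w$ and $\varepsilon=-1$.

Applying $\Phi$ to $w\otimes w=v\otimes w-\bar v\otimes v+\bar v\otimes\bar v$ now gives $\kappa=\eta=1$. Together with (10), we have
$$\Phi(w\otimes w)=w\otimes w,\quad\Phi(v\otimes w)=v\otimes v,\quad\Phi(w\otimes v)=-v\otimes\bar v,\quad\Phi(v\otimes v)=0.$$
Mutate so that $v(e)=1$ and $v(\bar e)=0$. Under $(a,m)\mapsto a\otimes w+m\otimes v$, the algebra $A\otimes W\in\mathcal V$ is exactly (7).

These algebras generate all right Leibniz algebras. Indeed, the free one has a basis of left-normed monomials [LP]. Send its generators to $(a_i,m_i)$, where $A$ is free on the $a_i$ and $m_i$. The basis monomials have second components $[\dots[m_{i_0},a_{i_1}],\dots,a_{i_n}]$. These are linearly independent, as one sees from the words beginning with some $m_i$.

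Finally, put $f=e+\bar e$. Then $\mathcal R=\{r:r(e,f)=0\}$, so $C*_e(C*_fC)=0$. The span $C*_fC$ contains $v=v*_fw$. It does not contain $w$, because $w*_ew=w$. By (C2),
$$\sigma\big(q_3(-,f)\big)\in W\cap(C*_fC)=Kv.$$
Hence $q_3(e,f)=0$, so $\mathcal Q\subseteq\mathcal R$ and $\dim P_3\le6$. The corresponding dimension for right Leibniz algebras is 6. So **$\mathcal V$ is the variety of right Leibniz algebras.**

This completes the proof of Theorem A. ∎

**Remark.** Family 5 goes beyond the known two-step nilpotent examples. For $\mathsf N_{\lambda,\mu}$, the space $P_3$ is the quotient of $KS_3$ by the one-sided ideal generated by $1-\lambda c-\mu t$, where $c$ is a 3-cycle and $t$ a transposition. In characteristic zero, take determinants in the three irreducible representations. They show that $P_3\ne0$ exactly when $\lambda+\mu=1$, $\lambda-\mu=1$, or $\mu^2=\lambda^2+\lambda+1$.

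## 6. Groups: proof of Theorem D

For groups of class at most 2, $\operatorname{Hom}(X/[X,X],Z(X))$ is a weak actor of $X$ [DMV]. This abelian group satisfies every exponent law of $X$, so it lies in every variety containing $X$. Hence every variety of class at most 2 is WAR.

It remains to prove the first assertion. Suppose that $\mathcal V$ is a proper WAR variety containing a finite group that is not nilpotent of class at most 2. We write $[a,b]=aba^{-1}b^{-1}$.

Let $U$ be an $\mathbb F_q$-space with basis indexed by $\mathbb N$, where $q$ is prime. Let $Y\in\mathcal V$ be a group on which $GL(U)$ acts faithfully. Call $B\le GL(U)$ *admissible* if $Y\rtimes B\in\mathcal V$. We will choose $q$ and $Y$ below so that:

> **(G)** $1+\mathfrak a$ is admissible for every subspace $\mathfrak a\subseteq\operatorname{End}(U)$ with $\mathfrak a^2=0$.

Let $T\in\mathcal V$ be a weak actor of $Y$. By naturality, the acting morphisms combine into a function $\iota$ from the union of the admissible subgroups to $T$. Its restriction to each admissible subgroup is an injective homomorphism.

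**Lemma 3.** *Assume (G). There are elements $t_{ik}(n)\in T$, for $i\ne k$ and $n\ge1$, of order dividing $q$, such that $t_{ik}(1)=\iota(1+E_{ik})$ and*
$$\begin{aligned}{}[t_{ij}(m),t_{jk}(n)]&=t_{ik}(m+n)&&(i,j,k\text{ distinct}),\\ [t_{ij}(m),t_{kl}(n)]&=1&&(j\ne k,\ l\ne i).\end{aligned}$$

*Proof.* Suppose that the elements have been defined in degrees below $d$, and that the first relation holds for $m+n<d$. Each is an iterated commutator of degree-one elements, with arbitrary distinct intermediate indices. So (G) gives the second relation for all $m,n<d$.

Let $m+n=d$, and take distinct $i,j,j',k$. Put
$$a=t_{ij}(m),\quad a'=t_{ij'}(m),\quad b=t_{jk}(n),\quad b'=t_{j'k}(n).$$
For unused indices $h,l$, the known relations give
$$aa'=[t_{ih}(m-1),\,\iota(1+E_{hj}+E_{hj'})],\qquad bb'^{-1}=[\iota(1+E_{jl}-E_{j'l}),\,t_{lk}(n-1)].$$
If $m=1$, the first expression is replaced by its $\iota$-term with $h=i$. If $n=1$, the second is replaced by its $\iota$-term with $l=k$.

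The two $\iota$-terms commute by (G). The other entries of the two expressions commute across by the second relation. Thus $[aa',bb'^{-1}]=1$. Since $\langle a,b\rangle$ commutes with $\langle a',b'\rangle$, we get $[a,b]=[a',b'^{-1}]^{-1}$.

So $[a,b]$ is independent of $j$. In particular it equals $[a',b']$, and hence commutes with $a$ and $b$. Its order therefore divides $q$.

It is also independent of the splitting $d=m+n$. For $n\ge2$, take $a=t_{ij}(m)$, $b=t_{jh}(1)$ and $c=t_{hk}(n-1)$. Then $a$ commutes with $c$, and $[a,b]$ commutes with $[b,c]$. Hence
$$a[b,c]a^{-1}=[[a,b]b,c]=[b,c]\,[[a,b],c].$$
We have just seen that $[a,[b,c]]$ commutes with $[b,c]$. It follows that $[a,[b,c]]=[[a,b],c]$. Define $t_{ik}(d)$ to be the common value. ∎

By collection, these relations present the group of upper unitriangular matrices of any fixed size with off-diagonal entries in $w\mathbb F_q[w]$, where $w$ is an indeterminate. Thus distinct indices $i=i_0,\dots,i_n=k$ give a homomorphism $\theta$ from this group to $T$, with
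$$\theta(1+w^mE_{ab})=t_{i_ai_b}(m)\qquad(0\le a<b\le n).$$

Take a non-trivial law of $\mathcal V$. The Magnus map $x_\alpha\mapsto1+a_\alpha$ embeds the free group in the units of $\mathbb F_q\langle\!\langle a_\alpha\rangle\!\rangle$. In the expansion of the law, choose a word of least positive length $n$ with non-zero coefficient $\gamma$. Substitution (4), multiplied by $w$, evaluates the law to $1+\gamma w^nE_{0n}$. Hence $t_{ik}(n)=1$ for all $i\ne k$, and so $t_{ik}(m)=1$ for all $m\ge n$.

It now suffices to find $d\ge2$ such that
$$t_{ik}(d)=t_{ik}(1)\quad\text{for all }i\ne k.\tag{11}$$
Indeed, (11) implies $t_{ik}(m+d-1)=t_{ik}(m)$ for all $m$. Then $\iota(1+E_{ik})=1$, a contradiction.

We will use finite-dimensional graded spaces $V$. Order a homogeneous basis by decreasing degree, and identify it with the basis vectors of $U$ indexed by $i_0,\dots,i_n$. Extend operators on $V$ by zero. If $u\in\operatorname{End}(V)$ has degree one and $u^2=0$, then
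$$\theta(1+wu)=\iota(1+u).\tag{12}$$
To see this, apply (G) first to the span of the components $V_s\to V_{s+1}$ of $u$, and then to each space $\operatorname{Hom}(V_s,V_{s+1})$.

**Case I: $\mathcal V$ contains a finite non-nilpotent group.** Choose one, $G$, of least order. Schmidt's theorem says that a finite non-nilpotent group whose proper subgroups are nilpotent is a semidirect product of a normal $p$-group by a cyclic $q$-group, for distinct primes $p,q$. Since proper quotients of $G$ are also nilpotent, $G$ is the semidirect product of a faithful irreducible $\mathbb F_pC_q$-module by $C_q$. This group is determined by $p$ and $q$.

By Maschke's theorem, any semidirect product of a finite $\mathbb F_p$-space by a finite elementary abelian $q$-group embeds in a product of copies of $G$. Infinite such semidirect products are locally finite, so they also lie in $\mathcal V$. Take $Y=\mathbb F_p[GL(U)]$. Every elementary abelian $q$-subgroup of $GL(U)$ is then admissible, and (G) holds.

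Let $V$ be the commutative unital $\mathbb F_q$-algebra generated by elements $u_1,\dots,u_{2q-1}$ of degree one, subject to these relations:

- $u_s^2=0$ and $\sum_su_s=0$;
- all square-free monomials of degree $q$ equal one element $\omega$;
- all monomials of higher degree vanish.

We have $\omega\ne0$, because multiplying a square-free monomial of degree $q-1$ by $\sum u_s$ gives exactly $q$ square-free monomials.

For $0<r<q$, the $r$-th elementary symmetric function of the $u_s$ is $(\sum u_s)^r/r!=0$. The $q$-th is $\binom{2q-1}{q}\omega=\omega$. Viewing the $u_s$ as multiplication operators on $V$, we obtain
$$\prod_s(1+wu_s)=1+w^qE_{0n}.$$
The elements $1+u_s$ generate an elementary abelian $q$-group. Thus (12) gives
$$t_{ik}(q)=\prod_s\iota(1+u_s)=\iota\Big(\prod_s(1+u_s)\Big)=t_{ik}(1).$$
This is (11).

**Case II: all finite groups in $\mathcal V$ are nilpotent.** Then $\mathcal V$ contains a finite $q$-group of class exactly 3, for some prime $q$. Let $F$ be free on $x,y,z$ in the variety generated by that group. It is a finite $q$-group of class 3, and $c=[[x,y],z]\ne1$.

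Let $P$ be the central subgroup generated by the triple commutators in $x,y,z$ without repeated letters. Let $N_0$ be generated by $P^q$, the triple commutators with a repeated letter, and the $q$-th powers of $[x,y],[x,z],[y,z]$. It is normal, and $x^q,y^q,z^q$ are central modulo $N_0$. Put $N=\langle x^q,y^q,z^q\rangle N_0$.

We claim that $c\notin N$. Otherwise, since $F'$ is abelian,
$$c=x^{q\alpha}y^{q\beta}z^{q\gamma}\,n_{xy}n_{xz}n_{yz}\,m^q,$$
where $m\in P$, $n_{xy}\in\langle x,y\rangle'$, and similarly for the other pairs. Apply the endomorphisms killing two generators, and then those killing one. They show that the first six factors are trivial. Thus $c\in P^q$. By symmetry $P=P^q$, so $P=1$, a contradiction.

The endomorphisms that kill or permute generators descend to $F/N$. By symmetry, no two generators commute there, so $\langle x,z\rangle\cong UT_3(\mathbb F_q)$. For odd $q$, this group generates the variety of groups of class at most 2 and exponent dividing $q$. For $q=2$, it generates the variety defined by $x^4=[x^2,y]=1$. These varieties contain $U\rtimes(1+\mathfrak a)$ whenever $\mathfrak a^2=0$. So (G) holds with $Y=U$.

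The normal closure of $z$ in $F/N$ is elementary abelian. Killing generators shows that it is the direct product of $\langle z\rangle$, $\langle[x,z]\rangle$, $\langle[y,z]\rangle$ and the image of $P$. Factor out a complement of $\langle c\rangle$ in this last, central, factor. The normal closure becomes a graded space $V$ with basis $z,[x,z],[y,z],c$, in degrees $0,1,1,2$.

Conjugation by $x$ and $y$ acts on $V$ as $1+u$ and $1+u'$, where $u,u'$ have degree one and square zero. These operators generate an admissible subgroup, because a semidirect product arising from conjugation on a normal subgroup of a group $G$ is a section of $G\times G$.

The relation $[[x,y],z]=c$ gives $uu'-u'u=E_{03}$. Hence $[1+wu,1+wu']=1+w^2E_{03}$. By (12),
$$t_{ik}(2)=[\iota(1+u),\iota(1+u')]=\iota([1+u,1+u'])=t_{ik}(1).$$
This is (11), and Theorem D follows. ∎
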